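\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\re}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H}
\newcommand{\UR}{U_{\mathcal R}}
\newcommand{\UC}{U_{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Jumps and cusps without eigenfunctions]{Jumps and cusps without eigenfunctions: a short proof of weak cusp revivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boulton, Farmakis, Pelloni and Smith showed that two local dispersive problems, an Airy equation with Dirichlet-type conditions and a Schr\"odinger equation with a dislocation, revive initial jumps as jumps and logarithmic cusps, up to a continuous function. We give a short proof of both theorems which needs no information about the spectrum. We test the solution against explicit combinations of exponentials, then recover it by summing a geometric series. The same argument applies to all square integrable data and gives a representation with a real-analytic remainder.
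\end{abstract}

\maketitle

\section{Introduction}

A periodic dispersive equation with integer polynomial dispersion relation rebuilds its initial datum at rational times, as a finite combination of translates. This is the \emph{Talbot effect}, or \emph{periodic revival} property; see \cite{BK,Olver,ET}. Two variants concern us here. In a \emph{cusp revival}, first found for nonlocal equations \cite{BOPS}, translates of the Hilbert transform of the datum also appear, so that jumps generate logarithmic singularities. In a \emph{weak revival} \cite{BFP}, the formula holds up to a continuous function.

Boulton, Farmakis, Pelloni and Smith \cite{BFPS} discovered that weak cusp revivals occur in two local problems on $(0,1)$. One is the Airy problem
\begin{equation}\label{A}\tag{A}
\begin{aligned}
&u_t+u_{xxx}=0,\qquad u(\cdot,0)=u_0,\\
&u(0,t)=u(1,t)=0,\qquad u_x(0,t)=u_x(1,t).
\end{aligned}
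\end{equation}
The other is the Schr\"odinger problem with a dislocation at $b\in(0,1)$,
\begin{equation}\label{D}\tag{D}
\begin{aligned}
&u_t+iu_{xx}=0\ \text{ in }(0,b),\qquad u_t-iu_{xx}=0\ \text{ in }(b,1),\\
&u(0,t)=u(1,t)=0,\qquad u(\cdot,0)=u_0,\\
&u(b^+,t)=u(b^-,t),\qquad u_x(b^+,t)=-u_x(b^-,t).
\end{aligned}
\end{equation}

Their proof is, to our knowledge, the only one available. It expands the solution in eigenfunctions. This involves establishing compactness of the resolvent, locating and counting the roots of a transcendental equation, finding the asymptotics of the eigenfunctions and of their norms, and estimating the error made in replacing each of these by its leading term.

\smallskip

We show that all of this can be dispensed with. For either problem, the proof of the representation consists of three observations.
\begin{enumerate}[a)]
\item There are explicit functions $\psi_n$, with wave numbers in an \emph{exact} arithmetic progression, which solve the eigenvalue equation and miss the boundary conditions by an exponentially small amount. Hence $\langle u(\cdot,t),\psi_n\rangle$ evolves by an explicit phase, up to an exponentially small error.
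\item At $t=0$, these numbers are Fourier coefficients of an explicit function, up to $O(n^{-2})$.
\item Any $f\in L^2$ can be recovered from the numbers $\langle f,\psi_n\rangle$, up to a function which is smooth in the interior. Indeed, the relevant kernel is a sum of geometric series, and its only interior singularity is that of the Poisson kernel.
\end{enumerate}
Observation c) takes the place of completeness of the eigenfunctions. Because of it, we never need to know whether the $\psi_n$ are close to eigenfunctions, or whether they account for all of them.

\smallskip

The ingredients have precedents. The $\psi_n$ are the leading terms of the eigenfunctions computed in \cite{BFPS}, and a) is the standard use of quasimodes \cite{Arnold}. One can also view a) as an elimination of unknown boundary values from the global relation of Fokas \cite{Fokas}. Pelloni and Smith \cite{PS1} used that relation to compare Airy problems with the periodic one, through formulas which retain the unknown boundary values; see also \cite{PS2} for other Dirichlet-type conditions. Observation c) is an elementary relative of Tamarkin's equiconvergence theorem, for which see \cite{NSZ}. Finally, the evaluation at rational times is the usual discrete Fourier argument, and here we follow \cite{BFPS}. Our contribution is the combination of a) and c), which removes the spectral analysis. No result from these works is used in the proofs.

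\section{Statement of results}\label{sec2}

The solutions of \eqref{A} and \eqref{D} are $\re^{itA}u_0$ and $\re^{itD}u_0$, where $A$ and $D$ are the self-adjoint operators of Appendix~\ref{apb}. Series converge in $L^2$, and identities between $L^2$ functions hold almost everywhere. We write $u_0(0)$ and $u_0(1)$ for the one-sided limits at the endpoints. Other conventions are in Appendix~\ref{apa}.

\subsection*{The Airy problem}
The first statement is \cite[Theorem~2.1]{BFPS}. Put $\kappa_n=(2n-\frac13)\pi$.

\begin{theorem}\label{thmA}
For a real piecewise Lipschitz $u_0$, the solution of \eqref{A} is $u=\UR+\UC$, where $\UC$ is continuous on $(0,1)\times\R$ and
\begin{gather*}
\UR(x,t)=2\Re\sum_{n=1}^\infty\widetilde{u_0}(n)\,\re^{i\kappa_n^3t}\re^{i\kappa_nx},\\
\widetilde{u_0}(n)=\int_0^1[u_0(y)+u_0(0)+u_0(1)]\,\re^{-i\kappa_ny}\dd y.
\end{gather*}
Let $G$ be the $1$-periodic function equal to $[u_0(x)+u_0(0)+u_0(1)]\re^{i\pi x/3}$ on $(0,1)$. Then, for $p\in\Z$ and $q\in\N$,
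\[
\UR\Big(x,\frac p{q\pi^2}\Big)=\Re\Big\{\re^{-\frac{i\pi}{27}(9x+\frac pq)}\big[L_1(x)+iL_2(x)-L_3\big]\Big\},
\]
where $L_3=\int_0^1G(y)\dd y$ and
\begin{gather*}
L_1(x)=\sum_{k=0}^{q-1}d_k\,G\Big(x+\frac p{3q}-\frac kq\Big),\qquad
L_2(x)=\sum_{k=0}^{q-1}d_k\,[\HH G]\Big(x+\frac p{3q}-\frac kq\Big),\\
d_k=\frac1q\sum_{j=0}^{q-1}\re^{2\pi i[(4j^3-2j^2)p+jk]/q}.
\end{gather*}
\end{theorem}

The translates of $G$ carry the jumps, and those of its Hilbert transform $\HH G$ carry the cusps.

\subsection*{The dislocation problem}
The second statement is \cite[Theorem~2.2]{BFPS}, with two slips corrected; see Remark~\ref{slips}. Put $\nu_n=\frac\pi b(n+\frac14)$.

\begin{theorem}\label{thmD}
For a complex piecewise Lipschitz $u_0$, the solution of \eqref{D} on $(0,b)$ is $u=\UR+\UC$, where $\UC$ is continuous on $(0,b)\times\R$ and
\begin{gather*}
\UR(x,t)=\sum_{n=1}^\infty\widetilde{u_0}(n)\,\re^{i\nu_n^2t}\sin(\nu_nx),\\
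\widetilde{u_0}(n)=2\int_0^1\big[u_0(by)\sin(\nu_nby)+u_0(b^+)\cos(\nu_nby)\big]\dd y.
\end{gather*}
Let $G$ be the $2$-periodic function given by
\[
G(y)=\re^{-i\pi y/4}\begin{cases}u_0(b^+)+iu_0(by),&0<y<1,\\ iu_0(b^+)+u_0(b(2-y)),&1<y<2.\end{cases}
\]
Then, for $p\in\Z$ and $q\in\N$,
\[
\UR\Big(x,\frac{2b^2p}{\pi q}\Big)=L_1(x)+L_2(x)+L_3(x),
\]
where
\begin{align*}
L_1(x)&=\frac1{2i}\sum_{k=0}^{2q-1}d_k\Big[\re^{\frac{i\pi x}{4b}}G\Big(\frac xb-\frac kq\Big)-\re^{-\frac{i\pi x}{4b}}G\Big(-\frac xb-\frac kq\Big)\Big],\\
L_2(x)&=\frac12\sum_{k=0}^{2q-1}d_k\Big[\re^{\frac{i\pi x}{4b}}[\HH G]\Big(\frac xb-\frac kq\Big)-\re^{-\frac{i\pi x}{4b}}[\HH G]\Big(-\frac xb-\frac kq\Big)\Big],\\
L_3(x)&=-\frac12\,\re^{\frac{i\pi p}{8q}}\sin\Big(\frac{\pi x}{4b}\Big)\int_0^2G(y)\dd y,\\
d_k&=\frac1{2q}\sum_{j=0}^{2q-1}\re^{2\pi i(j+\frac14)^2p/q}\,\re^{i\pi jk/q}.
\end{align*}
\end{theorem}

The function $u(1-x,-t)$ solves \eqref{D} with dislocation $1-b$ and datum $u_0(1-x)$. So the theorem also describes the solution on $(b,1)$.

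\begin{remark}\label{slips}
The March 2024 version of \cite{BFPS} has the factor $\re^{-i\nu_n^2t}$ in $\UR$. This belongs to the time-reversed problem, since it is $\re^{i\nu^2t}\sin(\nu x)$ that solves $u_t+iu_{xx}=0$. Replacing $(t,p)$ by $(-t,-p)$ above gives the theorem in that convention. The constant in $L_3$ then reads $\frac12\re^{-i\pi p/(8q)}$, where \cite{BFPS} prints $\re^{-i\pi p/(2q)}$. The term $L_3$ is smooth, so this does not affect the singularities.
\end{remark}

We prove the two theorems in Sections~\ref{sec3} and~\ref{sec4}. Section~\ref{sec5} records what the same proofs give for rougher data.

\section{Proof of Theorem~\ref{thmA}}\label{sec3}

We begin with four elementary facts, which serve for both problems.

\begin{lemma}\label{quasi}
Let $T$ be self-adjoint on $L^2(0,1)$ and let $u(t)=\re^{itT}u_0$. For $\lambda\in\R$, $\psi\in L^2(0,1)$ and $\chi\in\Dom(T)$,
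\[
\big|\langle u(t),\psi\rangle-\re^{i\lambda t}\langle u_0,\psi\rangle\big|\le\|u_0\|\big(2\|\psi-\chi\|+|t|\,\|(T-\lambda)\chi\|\big).
\]
\end{lemma}
\begin{proof}
The function $\re^{-i\lambda t}\langle u(t),\chi\rangle=\langle u_0,\re^{-it(T-\lambda)}\chi\rangle$ has derivative bounded by $\|u_0\|\,\|(T-\lambda)\chi\|$. Replacing $\chi$ by $\psi$ changes each of the two inner products in the statement by at most $\|u_0\|\,\|\psi-\chi\|$.
\end{proof}

\begin{lemma}\label{layer}
If $g$ is piecewise Lipschitz on $[0,c]$ and $\Re\mu>0$, then
\[
\int_0^cg(s)\re^{-\mu\kappa s}\dd s=\frac{g(0^+)}{\mu\kappa}+O(\kappa^{-2})\qquad\text{as }\kappa\to+\infty.
\]
\end{lemma}
\begin{proof}
Use $|g(s)-g(0^+)|\le Cs$ and $\int_0^\infty s|\re^{-\mu\kappa s}|\dd s=(\kappa\Re\mu)^{-2}$.
\end{proof}

Let $P_\eps(s)=\frac1\pi\frac{\eps}{s^2+\eps^2}$ be the Poisson kernel. Recall that $P_\eps*f\to f$ in $L^2(\R)$ as $\eps\downarrow0$, for every $f\in L^2(\R)$.

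\begin{lemma}\label{geom}
Let $l>0$, $\theta\in\R$ and
\[
F(z)=\frac1l\sum_{n=1}^\infty\re^{2\pi i(n+\theta)z/l},\qquad\Im z>0.
\]
Then $F$ extends holomorphically to $\C\setminus l\Z$, the function $R(z)=F(z)-\frac i{2\pi z}$ is holomorphic for $|\Re z|<l$, and
\[
2\Re F(s+i\eps)=P_\eps(s)+2\Re R(s+i\eps)\qquad(s\in\R,\ \eps>0).
\]
\end{lemma}
\begin{proof}
The sum is $\re^{2\pi i(1+\theta)z/l}/[l(1-\re^{2\pi iz/l})]$. Its pole at $0$ is simple, with residue $\frac i{2\pi}$, and $2\Re\frac i{2\pi(s+i\eps)}=P_\eps(s)$.
\end{proof}

\begin{lemma}\label{gauss}
Let $G$ be $l$-periodic and locally square integrable, let $(m_n)_{n\in\Z}$ be $N$-periodic, and put $d_k=\frac1N\sum_{j=0}^{N-1}m_j\re^{2\pi ijk/N}$. Then
\[
2\sum_{n=1}^\infty m_n\widehat G(n)\re^{2\pi ins/l}=\sum_{k=0}^{N-1}d_k\,[G+i\HH G]\Big(s-\frac{kl}N\Big)-m_0\widehat G(0).
\]
\end{lemma}
\begin{proof}
Discrete Fourier inversion gives $m_n=\sum_kd_k\re^{-2\pi ink/N}$. The $n$-th Fourier coefficient of $G+i\HH G$ is $(1+\sgn n)\widehat G(n)$. So the two sides have the same Fourier coefficients.
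\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $\alpha=\re^{2\pi i/3}$, so that $\re^{i\kappa_n}=-\alpha$. Define
\begin{equation}\label{psiA}
\psi_n(y)=\re^{i\kappa_ny}-\re^{i\kappa_n\alpha y}-\re^{i\kappa_n}\re^{i\kappa_n\bar\alpha(y-1)}.
\end{equation}
The second term decays away from $y=0$, and the third away from $y=1$. At the opposite endpoint, each has modulus $\delta_n=\re^{-\sqrt3\kappa_n/2}$.

\smallskip
\underline{Step 1}: the evolution of $\langle u,\psi_n\rangle$. We have $i\psi_n'''=\kappa_n^3\psi_n$ and $|\psi_n(0)|=|\psi_n(1)|=\delta_n$. Since $\re^{i\kappa_n}(1-\bar\alpha)=1-\alpha$, we also have
\[
c_n:=\psi_n'(1)-\psi_n'(0)=i\kappa_n\big[\re^{i\kappa_n}(1-\bar\alpha)-(1-\alpha)\big]+O(n\delta_n)=O(n\delta_n).
\]
Hence the quadratic
\[
h_n(y)=\psi_n(0)(1-y)+\psi_n(1)y+\tfrac12c_ny(y-1)
\]
has norm $O(n\delta_n)$. The function $\chi_n=\psi_n-h_n$ lies in $\Dom(A)$, and $(A-\kappa_n^3)\chi_n=\kappa_n^3h_n$. By Lemma~\ref{quasi},
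\begin{equation}\label{dynA}
\langle u(\cdot,t),\psi_n\rangle=\re^{i\kappa_n^3t}\langle u_0,\psi_n\rangle+O\big((1+|t|)n^4\delta_n\big).
\end{equation}

\smallskip
\underline{Step 2}: the initial values. Apply Lemma~\ref{layer} to $u_0(s)$ with $\mu=i\bar\alpha$, and to $u_0(1-s)$ with $\mu=-i\alpha$. As $-\re^{-i\kappa_n}=\bar\alpha$, this gives
\[
\langle u_0,\psi_n\rangle=\int_0^1u_0(y)\re^{-i\kappa_ny}\dd y+\frac{i\alpha}{\kappa_n}[u_0(0)+u_0(1)]+O(n^{-2}).
\]
Since $\int_0^1\re^{-i\kappa_ny}\dd y=i\alpha/\kappa_n$, the right side is $\widetilde{u_0}(n)+O(n^{-2})$. Therefore
\begin{equation}\label{coefA}
\langle u(\cdot,t),\psi_n\rangle=\widetilde{u_0}(n)\re^{i\kappa_n^3t}+r_n(t),
\end{equation}
where $r_n$ is continuous and $r_n(t)=O(n^{-2})$ locally uniformly in $t$. Note that $\widetilde{u_0}(n)=\widehat G(n)$ is square summable.

\smallskip
\underline{Step 3}: recovering the solution. Let $z=x+i\eps$, with $0<x<1$ and $\eps>0$. By \eqref{psiA} and Lemma~\ref{geom} with $l=1$, $\theta=-\frac16$,
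\[
2\Re\sum_{n=1}^\infty\overline{\psi_n(y)}\,\re^{i\kappa_nz}=P_\eps(x-y)+Q(z,y),
\]
uniformly for $y\in[0,1]$, where
\[
Q(z,y)=2\Re\big[R(z-y)-F(z-\bar\alpha y)-F\big(z-1+\alpha(1-y)\big)\big].
\]
The function $Q$ is continuous for $0<x<1$ and $0\le y\le1$, \emph{up to and including $\eps=0$}. Indeed, $|\Re(z-y)|<1$. The point $z-\bar\alpha y$ is real only when $\eps=y=0$, and then it equals $x\notin\Z$. The point $z-1+\alpha(1-y)$ is real only when $\eps=0$ and $y=1$, and then it equals $x-1\notin\Z$.

Integrate against the real function $f=u(\cdot,t)$, extended by zero:
\[
2\Re\sum_{n=1}^\infty\re^{-\eps\kappa_n}\langle f,\psi_n\rangle\re^{i\kappa_nx}=(P_\eps*f)(x)+\int_0^1Q(z,y)f(y)\dd y.
\]
Now let $\eps\downarrow0$. The left side converges in $L^2(0,1)$, by \eqref{coefA} and the orthonormality of the $\re^{i\kappa_nx}$. On the right, the first term tends to $f$ in $L^2$ and the second converges locally uniformly. We obtain $u=\UR+\UC$ with
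\begin{equation}\label{UCA}
\UC(x,t)=2\Re\sum_{n=1}^\infty r_n(t)\re^{i\kappa_nx}-\int_0^1Q(x,y)u(y,t)\dd y.
\end{equation}
The series is continuous by the M-test. The integral is continuous on $(0,1)\times\R$, because $t\mapsto u(\cdot,t)$ is continuous in $L^2$.

\smallskip
\underline{Step 4}: rational times. For $t=p/(q\pi^2)$, expanding the cube gives
\[
\re^{i\kappa_n^3t}\re^{i\kappa_nx}=\re^{-\frac{i\pi}{27}(9x+\frac pq)}\,m_n\,\re^{2\pi in(x+\frac p{3q})},\qquad m_n=\re^{2\pi i(4n^3-2n^2)p/q}.
\]
The sequence $m_n$ is $q$-periodic and $m_0=1$. Lemma~\ref{gauss}, with $l=1$, $N=q$ and $s=x+\frac p{3q}$, is the required formula.
\end{proof}

\section{Proof of Theorem~\ref{thmD}}\label{sec4}

The steps are the same. The test functions are now
\begin{equation}\label{psiD}
\psi_n(y)=\begin{cases}\sin(\nu_ny),&0\le y\le b,\\ \sin(\nu_nb)\,\re^{-\nu_n(y-b)},&b\le y\le1.\end{cases}
\end{equation}

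\begin{proof}[Proof of Theorem~\ref{thmD}]
\underline{Step 1}: the evolution of $\langle u,\psi_n\rangle$. We have $\sgn(y-b)\psi_n''=\nu_n^2\psi_n$ for $y\ne b$, and $\psi_n(0)=0$. Both interface conditions hold, because $\sin(\nu_nb)=\cos(\nu_nb)$. The only defect is $\psi_n(1)=O(\re^{-\nu_n(1-b)})$. Let $h(y)=\max(y-b,0)^2/(1-b)^2$. Then $\chi_n=\psi_n-\psi_n(1)h$ lies in $\Dom(D)$, and $(D-\nu_n^2)\chi_n=\psi_n(1)(\nu_n^2h-h'')$. By Lemma~\ref{quasi},
\begin{equation}\label{dynD}
\langle u(\cdot,t),\psi_n\rangle=\re^{i\nu_n^2t}\langle u_0,\psi_n\rangle+O\big((1+|t|)n^2\re^{-\nu_n(1-b)}\big).
\end{equation}

\smallskip
\underline{Step 2}: the initial values. Lemma~\ref{layer}, for $u_0(b+s)$ and $\mu=1$, gives
\[
\langle u_0,\psi_n\rangle=\int_0^bu_0(y)\sin(\nu_ny)\dd y+u_0(b^+)\frac{\sin(\nu_nb)}{\nu_n}+O(n^{-2}).
\]
Since $\sin(\nu_nb)/\nu_n=\int_0^b\cos(\nu_ny)\dd y$, the right side is $\frac b2\widetilde{u_0}(n)+O(n^{-2})$. Therefore
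\begin{equation}\label{coefD}
\tfrac2b\langle u(\cdot,t),\psi_n\rangle=\widetilde{u_0}(n)\re^{i\nu_n^2t}+r_n(t),
\end{equation}
where $r_n$ is continuous and $r_n(t)=O(n^{-2})$ locally uniformly in $t$. Moreover,
\begin{align*}
\widetilde{u_0}(n)&=\int_0^1[u_0(b^+)+iu_0(by)]\re^{-i\pi(n+\frac14)y}\dd y\\
&\qquad+\int_0^1[u_0(b^+)-iu_0(by)]\re^{i\pi(n+\frac14)y}\dd y=2\widehat G(n),
\end{align*}
by the change $y\mapsto2-y$ in the second integral. In particular, $\widetilde{u_0}(n)$ is square summable.

\smallskip
\underline{Step 3}: recovering the solution. Take $l=2b$ and $\theta=\frac14$ in Lemma~\ref{geom}, and let $z=x+i\eps$ with $0<x<b$ and $\eps>0$. From $2\sin\xi\sin\eta=\Re[\re^{i(\xi-\eta)}-\re^{i(\xi+\eta)}]$ we get
\[
\frac2b\sum_{n=1}^\infty\re^{-\eps\nu_n}\sin(\nu_nx)\psi_n(y)=\mathbf 1_{[0,b]}(y)P_\eps(x-y)+Q(z,y),
\]
where
\[
Q(z,y)=2\Re\begin{cases}R(z-y)-F(z+y),&y\le b,\\ F\big(z-b+i(y-b)\big)-F\big(z+b+i(y-b)\big),&y>b.\end{cases}
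\]
The argument of $R$ has real part in $(-b,b)$. Each argument of $F$ has real part in $(-b,0)$ or in $(0,2b)$, and so avoids the poles. Thus the two expressions are continuous up to and including $\eps=0$, for $y\in[0,b]$ and $y\in[b,1]$ respectively.

Integrate against $u(\cdot,t)$ and let $\eps\downarrow0$. The series converges in $L^2(0,b)$, by \eqref{coefD} and because each of the two families $\re^{\pm i\nu_nx}/\sqrt{2b}$ is orthonormal on $(0,2b)$. We obtain $u=\UR+\UC$ on $(0,b)$, with
\begin{equation}\label{UCD}
\UC(x,t)=\sum_{n=1}^\infty r_n(t)\sin(\nu_nx)-\int_0^1Q(x,y)u(y,t)\dd y.
\end{equation}
This is continuous for the same reasons as \eqref{UCA}.

\smallskip
\underline{Step 4}: rational times. For $t=2b^2p/(\pi q)$, the sequence $m_n=\re^{i\nu_n^2t}=\re^{2\pi i(n+\frac14)^2p/q}$ is $2q$-periodic and $m_0=\re^{i\pi p/(8q)}$. Writing the sine in terms of exponentials,
\[
\UR(x,t)=\frac1{2i}\Big[\re^{\frac{i\pi x}{4b}}W\Big(\frac xb\Big)-\re^{-\frac{i\pi x}{4b}}W\Big(-\frac xb\Big)\Big],
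\]
where $W(s)=2\sum_{n\ge1}m_n\widehat G(n)\re^{i\pi ns}$. Apply Lemma~\ref{gauss} to $W$, with $l=2$ and $N=2q$. The terms in $G$, $\HH G$ and $\widehat G(0)$ give $L_1$, $L_2$ and $L_3$, respectively.
\end{proof}

\section{Beyond piecewise Lipschitz data}\label{sec5}

The regularity of $u_0$ entered only through Lemma~\ref{layer}. If we keep the coefficients $\langle u_0,\psi_n\rangle$, the hypothesis disappears and the remainder improves.

\begin{theorem}\label{thmL2}
Let $u_0\in L^2(0,1)$ and $t\in\R$. For \eqref{A}, with $u_0$ real and $\psi_n$ as in \eqref{psiA}, the function
\[
u(x,t)-2\Re\sum_{n=1}^\infty\langle u_0,\psi_n\rangle\,\re^{i\kappa_n^3t}\re^{i\kappa_nx}
\]
is real-analytic in $x\in(0,1)$. For \eqref{D}, with $\psi_n$ as in \eqref{psiD}, the function
\[
u(x,t)-\frac2b\sum_{n=1}^\infty\langle u_0,\psi_n\rangle\,\re^{i\nu_n^2t}\sin(\nu_nx)
\]
is real-analytic in $x\in(0,b)$.
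\end{theorem}
\begin{proof}
We first check that $\langle u_0,\psi_n\rangle$ is square summable. The oscillatory part of $\psi_n$ is covered by Bessel's inequality. Each decaying part contributes at most $a_n=\int_0^\infty|g(s)|\re^{-ns}\dd s$, for some $g\in L^2$ independent of $n$. For finitely supported $w_n\ge0$, the Cauchy--Schwarz and Hilbert inequalities give
\[
\Big(\sum_nw_na_n\Big)^2\le\|g\|^2\sum_{m,n}\frac{w_mw_n}{m+n}\le\pi\|g\|^2\sum_nw_n^2,
\]
so $(a_n)\in\ell^2$.

Now repeat Step 3 of either proof, using \eqref{dynA} or \eqref{dynD} in place of \eqref{coefA} or \eqref{coefD}. We get \eqref{UCA} or \eqref{UCD} with exponentially small $r_n(t)$, so the series there is real-analytic. So is the integral. Indeed, near each interior point $x$, the kernel $Q(\cdot,y)$ is the real part of a function which is holomorphic and bounded on a disc, with the disc and the bound independent of $y$.
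\end{proof}

\begin{remark}
Theorems~\ref{thmA} and~\ref{thmD} only need the errors in Lemma~\ref{layer} to be summable in $n$. Since $\sum_{n\ge1}\re^{-ns}\le1/s$, this holds whenever $\int_0^c|g(s)-g(0^+)|s^{-1}\dd s<\infty$. Both theorems therefore extend to $L^2$ data satisfying this Dini condition, at $0^+$ and $1^-$ for \eqref{A}, and at $b^+$ for \eqref{D}.
\end{remark}

\appendix

\section{Notation}\label{apa}

We write $\langle f,g\rangle=\int_0^1f\bar g$ and $\|\cdot\|$ for the $L^2$ norm. A function is \emph{piecewise Lipschitz} if it is Lipschitz on each open interval of some finite partition. For an $l$-periodic $G$, the Fourier coefficients and the periodic Hilbert transform are defined by
\[
\widehat G(n)=\frac1l\int_0^lG(y)\re^{-2\pi iny/l}\dd y,\qquad\widehat{\HH G}(n)=-i\sgn(n)\widehat G(n),
\]
with $\sgn0=0$. If $G$ is piecewise Lipschitz, then by Dini's test its Fourier series and the conjugate series converge at every point other than the jumps \cite[Chapter~II, \S6]{Zyg}. So, for such data, the formulas for $\UR$ at rational times hold pointwise outside a finite set.

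\section{The spatial operators}\label{apb}

Let $\sigma(y)=\sgn(y-b)$ and define
\begin{align*}
A\phi&=i\phi''',&\Dom(A)&=\{\phi\in H^3(0,1):\phi(0)=\phi(1)=0,\ \phi'(0)=\phi'(1)\},\\
D\phi&=(\sigma\phi')',&\Dom(D)&=\{\phi\in H^1_0(0,1):\sigma\phi'\in H^1(0,1)\}.
\end{align*}
Problems \eqref{A} and \eqref{D} read $u_t=iAu$ and $u_t=iDu$. For completeness, we verify that both operators are self-adjoint.

They are densely defined. They are symmetric, because the boundary forms $i[\phi''\bar\chi-\phi'\bar\chi'+\phi\bar\chi'']_0^1$ and $[\sigma\phi'\bar\chi-\sigma\phi\bar\chi']_0^1$ vanish on the respective domains. Let $T$ be either operator and let $g\in L^2(0,1)$. The differential equation $(T\pm i)\phi=g$ is a linear first order system with bounded coefficients, for $(\phi,\phi',\phi'')$ or for $(\phi,\sigma\phi')$. Its solutions form an affine space of dimension $3$ or $2$, on which the boundary conditions are a square linear system. This system is nonsingular, since a symmetric operator has no eigenvalue $\mp i$. Hence $T\pm i$ are onto, and so $T$ is self-adjoint \cite[Theorem~VIII.3]{RS}.

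Finally, complex conjugation preserves $\Dom(A)$ and commutes with $iA=-\partial_x^3$. It therefore commutes with $\re^{itA}$, so real data give real solutions of \eqref{A}.

\end{document}
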